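\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\vs}{vs}
\DeclareMathOperator{\ivs}{ivs}
\newcommand*{\abs}[1]{\lvert #1\rvert}
\newcommand*{\floor}[1]{\lfloor #1\rfloor}
\newenvironment{poc}{\begin{proof}[Proof of Claim]}{\end{proof}}

\title{A direct proof of the threshold for independent\\ chromatic vertex stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
When is some smallest set of vertices whose deletion lowers the chromatic number an independent set? Cambie, Haslegrave and Kang proved that this happens whenever the maximum degree $\Delta$ is large and the chromatic number is at least about $\Delta-\sqrt\Delta$, and they located the threshold to within two values. Their proof rests on a long and difficult theorem of Molloy and Reed. We give a short proof that does without it. The same argument gives the exact threshold for every large $\Delta$ such that neither $\Delta+1$ nor $\Delta+2$ is a square.
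\end{abstract}

\section{Introduction}

If we wish to lower the chromatic number of a graph $G$ by deleting few vertices, can we do better than deleting a colour class? Following Akbari et al.~\cite{ABKM22}, write $\vs_\chi(G)$ for the least size of a vertex set $X$ with $\chi(G-X)<\chi(G)$, and $\ivs_\chi(G)$ for the least size of an independent such set. Let $f(\Delta)$ be the least integer such that these two numbers agree for all graphs with maximum degree $\Delta$ and chromatic number at least $f(\Delta)$. Akbari et al.\ proved that $f(\Delta)\le\Delta$ and asked whether $f(\Delta)\le\Delta/2+1$. Cambie, Haslegrave and Kang~\cite{CHK} showed that the truth is much closer to $\Delta$.

\begin{theorem}[\cite{CHK}]\label{thm:summary}
Let $k_\Delta$ be the largest integer $k$ with $(k+1)(k+2)\le\Delta$.
\begin{enumerate}
\item For $3\le\Delta\le10$ we have $f(\Delta)=\Delta$.
\item For $\Delta>10$ we have $f(\Delta)\ge\Delta+1-k_\Delta$, and for infinitely many $\Delta$ we have $f(\Delta)\ge\Delta+2-k_\Delta$.
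\item For sufficiently large $\Delta$ we have $f(\Delta)\le\Delta+2-k_\Delta$.
\end{enumerate}
\end{theorem}

The main result is the third part. Its proof in~\cite{CHK} starts from the theorem of Molloy and Reed~\cite{MR14} that critical graphs in this range have at most $\Delta+1$ vertices, and then studies how critical subgraphs overlap. Almost all of the difficulty lies in the sixty pages of~\cite{MR14}, where the graph is first put through a sequence of delicate modifications and then coloured by an iterated random procedure. That framework has since been adapted to distributed computing, and in places simplified~\cite{BE19,FHJM26}.

We prove the third part, in a slightly stronger form, without the Molloy--Reed theorem and without considering critical subgraphs. The only results we quote are Haxell's theorem on independent transversals, the local lemma and one concentration inequality. The graph is split into a sparse part and disjoint dense sets. We colour the sparse part so that no colour is shut out of any dense set, and extend to the dense sets by an exchange argument. Two things make this short. A single uniformly random proper colouring takes the place of the iterated procedure. Also, the exchange argument needs so little information about the dense sets that the sharp threshold comes from one count of degrees, in Lemma~\ref{lem:cells}.

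Several ideas are borrowed. The decomposition, and the use of a random partial colouring to repeat colours in sparse neighbourhoods, are standard methods of Reed and of Molloy and Reed~\cite{Ree98,MR02}. From~\cite{MR14} we take the aim of keeping each colour usable in each dense set, the treatment of colour classes of a dense set as single vertices, and the device of joining up the vertices with many neighbours in a dense set. Applying the local lemma to a uniformly random colouring follows Bernshteyn~\cite{Ber19}, who built on Molloy~\cite{Mol19}. Our exchange argument extends the one used for strong colouring by Aharoni, Berger and Ziv~\cite{ABZ07}. The final selection of an independent set is as in~\cite{CHK}; see also King~\cite{King11}.

Section~\ref{sec:upper} contains the proof of the upper bound. For completeness, Section~\ref{sec:lower} verifies the lower bound construction of~\cite{CHK}, and Section~\ref{sec:end} assembles Theorem~\ref{thm:summary}.

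\section{A direct upper bound for the threshold function}\label{sec:upper}

Our goal is the following statement.

\begin{theorem}\label{thm:main}
If $G$ has sufficiently large maximum degree $\Delta$ and $\chi(G)\ge\Delta+3-\floor{\sqrt\Delta}$, then $\vs_\chi(G)=\ivs_\chi(G)$.
\end{theorem}

If we write $\chi(G)=c+1$, then the hypothesis, together with the trivial bound $\chi(G)\le\Delta+1$, becomes
\begin{equation}\label{eq:range}
c=\Delta-d,\qquad d\ge0,\qquad (d+2)^2\le\Delta.
\end{equation}
Throughout this section $\Delta$ is sufficiently large, the integers $c$ and $d$ satisfy~\eqref{eq:range}, and $h=\Delta^{2/3}$. Implied constants are absolute, and all colourings, including partial ones, are proper. Here are the three results we quote.

\begin{theorem}[Haxell~\cite{Hax01}]\label{thm:haxell}
Let $k\ge1$, and let the vertices of a graph be partitioned into parts of size at least $2k$. If each vertex has at most $k$ neighbours in other parts, then some independent set has exactly one vertex in each part.
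\end{theorem}

\begin{lemma}[Local lemma~\cite{ES91}]\label{lem:lll}
Consider finitely many discrete random variables, not necessarily independent, and finitely many events, each event $A$ being determined by a set $V_A$ of the variables. Suppose that each $A$ has probability at most $p$ conditional on any values of the variables outside $V_A$, and that each $V_A$ meets $V_{A'}$ for at most $M$ other events $A'$, where $M\ge1$. If $4pM\le1$, then with positive probability none of the events occurs.
\end{lemma}

This is a special case of the lopsided local lemma of~\cite{ES91}, since the events $A'$ with $V_{A'}\cap V_A=\varnothing$ are determined by the variables outside $V_A$.

\begin{lemma}[Bounded differences for $0$--$1$ variables; see~\cite{War16}]\label{lem:conc}
Let $X$ be a function of finitely many independent $0$--$1$ variables. Suppose that the $j$th variable equals $1$ with probability $p_j$, and that changing it alters $X$ by at most $a_j\le a$. Then, for $t>0$,
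\[\mathbb P(X\le\mathbb EX-t)\le\exp\biggl(-\frac{t^2}{2a\bigl(t+\sum_jp_ja_j\bigr)}\biggr).\]
\end{lemma}

A \emph{dense decomposition} of a graph with maximum degree at most $\Delta$ is a partition of its vertices into sets $S,D_1,\ldots,D_m$ such that
\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} the neighbourhood of each vertex of $S$ spans at most $\Delta^2/2-3h\Delta$ edges;
\item\label{D2} each $D_i$ has between $\Delta-50h$ and $\Delta+50h$ vertices, and at most $50h\Delta$ edges leave it;
\item\label{D3} each vertex of $D_i$ has at least $0.79\Delta$ neighbours in $D_i$, and every other vertex has at most $0.81\Delta$ neighbours in $D_i$.
\end{enumerate}
The \emph{external neighbours} of a vertex or subset of $D_i$ are its neighbours outside $D_i$.

\begin{lemma}\label{lem:decomp}
Every graph with maximum degree at most $\Delta$ has a dense decomposition which remains one when at most one vertex of each $D_i$ is deleted from the graph.
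\end{lemma}

\begin{proof}
Call $v$ \emph{dense} if $N(v)$ spans more than $\Delta^2/2-3h\Delta$ edges. In that case $\abs{N(v)}\ge\Delta-6h$ and
\begin{equation}\label{eq:dense}
\sum_{u\in N(v)}\bigl(\Delta-\abs{N(u)\cap N(v)}\bigr)\le6h\Delta;
\end{equation}
in particular, at most $6h\Delta$ edges leave $N(v)$. Let $D(v)$ consist of all vertices with at least $0.8\Delta$ neighbours in $N(v)$. Then $\abs{N(v)\setminus D(v)}\le30h$ and $\abs{D(v)\setminus N(v)}\le8h$. So $D(v)$ satisfies \ref{D2} and \ref{D3}, with room to lose a vertex.

Take a maximal family of pairwise disjoint sets $D_i=D(v_i)$ with $v_i$ dense, and let $S$ be the set of remaining vertices. Deleting vertices cannot spoil~\ref{D1}, so it suffices to show that each dense vertex $v$ lies in some $D_i$. By maximality $D(v)$ meets some $D(v_i)$, which forces $\abs{N(v)\cap N(v_i)}\ge0.6\Delta$. Apply~\eqref{eq:dense} to both $v$ and $v_i$ and average over this intersection. We obtain a vertex $u$ with $\abs{N(u)\cap N(v)}+\abs{N(u)\cap N(v_i)}\ge2\Delta-20h$. Hence $\abs{N(v)\cap N(v_i)}\ge\Delta-20h$, and so $v\in D_i$.
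\end{proof}

We shall show that the sets $D_i$ are the only possible obstacles to a $c$-colouring. First we divide each of them into the pieces that will become its colour classes. This is the only step that uses the exact form of~\eqref{eq:range}.

\begin{lemma}\label{lem:cells}
Given a dense decomposition of $G$, suppose that $G[D_i]$ is $c$-colourable. Then $D_i$ can be partitioned into at most $c$ independent sets, called \emph{cells}, of which at least $0.99\Delta$ are singletons, so that every cell has at most $c-2$ external neighbours and at most one cell has more than $2\Delta/3$.
\end{lemma}

\begin{proof}
Partition $D_i$ into $c$ independent classes, possibly empty, minimising the sum of the squares of their sizes. The cells are the non-empty classes. Since moving one vertex cannot decrease the sum,
\begin{equation}\label{eq:move}
\text{a vertex in a class of size $a$ has a neighbour in each class of size at most $a-2$.}
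\end{equation}
Thus if some class is empty then all cells are singletons. Otherwise there are at least $2c-\abs{D_i}$ singletons. In both cases there are at least $0.99\Delta$.

By~\ref{D3}, a cell of size at most $3$ has at most $0.63\Delta$ external neighbours. So consider a cell $A$ of size $a\ge4$, and take a singleton cell $\{z\}$. By~\eqref{eq:move}, $z$ is adjacent to all vertices in classes of size at least $3$. It also has a neighbour in every other class of size $b\le2$, since otherwise moving $z$ there and putting a vertex of $A$ in its place would change the sum by $(2b+1)-(2a-1)<0$. As $z$ has degree at most $c+d$, it follows that
\[\sum_{B\,:\,\abs B\ge3}(\abs B-1)\le d+1,\]
where $B$ ranges over classes. Let $q$ be the number of classes of size at least $a-1$. One of these is $A$, so $q(a-2)\le d$. By~\eqref{eq:move}, each vertex of $A$ has at least $c-q$ neighbours in $D_i$. The number of external neighbours of $A$ is therefore at most
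\[a(d+q)\le(d/q+2)(d+q).\]
If $q\ge2$ then, since also $q\le d/2$, this is at most $d^2/2+4d\le2\Delta/3$. If $q=1$ then $A$ is the unique largest cell, and the bound is $(d+2)(d+1)\le c-2$ by~\eqref{eq:range}.
\end{proof}

Next we colour $S$, leaving room for every colour in every $D_i$.

\begin{lemma}\label{lem:sparse}
There is an absolute constant $\varepsilon>0$ with the following property. Given a dense decomposition of $G$, let each $L_i\subseteq D_i$ consist of at least $0.9\Delta$ vertices, each with at most $1000h$ external neighbours. Then $G[S]$ has a $c$-colouring such that, for every $i$ and every colour $\alpha$, at least $\varepsilon\Delta$ vertices of $L_i$ have no neighbour in $S$ coloured $\alpha$.
\end{lemma}

\begin{proof}
Let $B_i$ be the set of vertices of $S$ with at least $\Delta^{0.9}$ neighbours in $D_i$, and let $W_i$ be the set of all other vertices of $S$ with a neighbour in $D_i$. By~\ref{D2} we have $\abs{B_i}\le\Delta^{0.8}$ and $\abs{W_i}\le\Delta^2$. We shall colour the graph $F$ obtained from $G[S]$ by making each $B_i$ a clique. A vertex lying in exactly $j$ of the sets $B_i$ gains at most $j\Delta^{0.8}$ new edges and has at least $j\Delta^{0.9}$ neighbours outside $S$. Its degree in $F$ is therefore at most $\Delta-j\Delta^{0.9}/2$.

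\begin{claim}\label{clm:sparse}
If $\deg_F(v)>\Delta-h$, then $N=N_F(v)$ contains at least $h\Delta$ pairs that are non-adjacent in $F$.
\end{claim}

\begin{poc}
The vertex $v$ lies in no $B_i$, so $N\subseteq N_G(v)$. By~\ref{D1}, at least $\binom{\Delta-h}2-\Delta^2/2+3h\Delta\ge2h\Delta$ pairs in $N$ are non-adjacent in $G$. A vertex of $N$ lying in $j\ge1$ of the sets $B_i$ is non-adjacent in $F$ to at least $j\Delta^{0.9}/2-h-1\ge j\Delta^{0.8}$ other vertices of $N$, which is at least its number of new edges. So, in passing from $G$ to $F$, each vertex of $N$ keeps at least half of its non-neighbours in $N$.
\end{poc}

Call an event \emph{unlikely} if its probability is at most $\exp(-\Omega(\Delta^{0.1}))$. Fix an absolute constant $\gamma>0$ such that $(1-400/h)^{1000h}\ge2\gamma$ for all large $h$.

\begin{claim}\label{clm:free}
Let $Z\subseteq L_i$ with $\abs Z\ge\gamma\Delta/20$, and let $R$ contain each vertex of $W_i$ independently with probability $p\le400/h$. Then it is unlikely that fewer than $\gamma\abs Z$ vertices of $Z$ have no neighbour in $R$.
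\end{claim}

\begin{poc}
The number of such vertices has mean at least $2\gamma\abs Z$. Changing whether $w\in R$ alters it by at most $a_w=\abs{N_G(w)\cap Z}\le\Delta^{0.9}$, and $\sum_wpa_w\le1000hp\abs Z=O(\Delta)$. Apply Lemma~\ref{lem:conc} with $t=\gamma\abs Z$.
\end{poc}

The \emph{test sets} for $i$ are $L_i$ and the sets $L_i\setminus N_G(b)$ with $b\in B_i$. By~\ref{D3}, each has at least $\Delta/20$ vertices. We colour $F$ in two rounds, each of which preserves a constant fraction of every test set for every colour.

\medskip
\textbf{First round.}
Mark each vertex of $S$ with each of the $c$ colours independently with probability $1/\Delta$. A vertex receives colour $\alpha$ if this is its only mark and none of its neighbours in $F$ is marked $\alpha$. For a test set $Z$ for $i$, let $Z_\alpha$ be the set of vertices of $Z$ with no neighbour in $W_i$ marked $\alpha$. We want an outcome in which
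\begin{enumerate}[label=(\alph*)]
\item\label{a} $\abs{Z_\alpha}\ge\gamma\abs Z$ for every test set $Z$ and colour $\alpha$;
\item\label{b} at least $h/300$ colours are repeated on $N_F(v)$ whenever $\deg_F(v)>\Delta-h$.
\end{enumerate}
Each failure of~\ref{a} is unlikely by Claim~\ref{clm:free}.

For~\ref{b}, fix $v$ and put $N=N_F(v)$. Call a colour a \emph{candidate} if it marks exactly two vertices of $N$, and these are non-adjacent in $F$ and have no other marks. By Claim~\ref{clm:sparse}, the number $Y$ of candidates satisfies
\[\mathbb EY\ge c\cdot h\Delta\cdot\Delta^{-2}(1-1/\Delta)^{3\Delta}\ge h/21.\]
Now $Y$ depends on at most $\Delta^2$ possible marks, each affecting it by at most $2$. As $h^2/\Delta=\Delta^{1/3}$, Lemma~\ref{lem:conc} shows that $Y<h/25$ is unlikely. Condition on marks on $N$ for which $Y\ge h/25$. A candidate is received by both of its vertices unless it marks one of their at most $2\Delta$ neighbours in $F-N$. So the candidates succeed independently, each with probability at least $(1-1/\Delta)^{2\Delta}\ge1/8$. By Lemma~\ref{lem:conc} again, it is unlikely that fewer than $h/300$ succeed.

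Each failure is determined by the marks on some $W_i$ or on a ball of radius $2$ in $F$. It thus involves $O(\Delta^2)$ vertices. Each vertex lies in at most $\Delta$ of the sets $W_i$, and so is involved in $O(\Delta^3)$ possible failures. Lemma~\ref{lem:lll}, with $M=O(\Delta^5)$, gives an outcome satisfying \ref{a} and~\ref{b}. Fix it, and let $\sigma$ be the resulting partial colouring of $F$.

\medskip
\textbf{Second round.}
By~\ref{b}, in any partial or full extension of $\sigma$, each neighbourhood in $F$ contains at most $\Delta-h/300$ distinct colours. It therefore misses at least $h/300-d\ge h/400$ of the $c$ colours. In particular, $\sigma$ extends greedily to a $c$-colouring of $F$. Choose uniformly at random among all $c$-colourings of $F$ extending $\sigma$. Given the colours of all other vertices, a vertex left uncoloured by $\sigma$ is uniform on at least $h/400$ colours, so it takes any given colour with probability at most $400/h$. By averaging, the same bound holds given the colours of only some of the other vertices.

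Fix $i$ and $\alpha$, and condition on any colouring of $S\setminus W_i$ that can occur. Revealing the remaining colours one at a time, we see that the set of vertices of $W_i$ newly coloured $\alpha$ can be coupled to lie inside a set $R$ as in Claim~\ref{clm:free}, with $p=400/h$. Hence, for each test set $Z$ for $i$, it is conditionally unlikely that fewer than $\gamma\abs{Z_\alpha}$ vertices of $Z_\alpha$ have no neighbour in $W_i$ coloured $\alpha$. This event is determined by the colours on $W_i$, so Lemma~\ref{lem:lll} applies, again with $M=O(\Delta^5)$. Fix a colouring that avoids all these events.

Finally, for any $i$ and $\alpha$, the clique $B_i$ has at most one vertex coloured $\alpha$. So some test set $Z$ for $i$ has no neighbour in $B_i$ coloured $\alpha$, and at least $\gamma^2\abs Z$ of its vertices have none in $W_i$ either. We may take $\varepsilon=\gamma^2/20$.
\end{proof}

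We now combine the last two lemmas by an exchange argument.

\begin{proposition}\label{prop:local}
Let $G$ have maximum degree at most $\Delta$ and a dense decomposition in which every $G[D_i]$ is $c$-colourable. Then $G$ is $c$-colourable.
\end{proposition}

\begin{proof}
Divide each $D_i$ into cells by Lemma~\ref{lem:cells}. Call a vertex, and its cell, \emph{light} if it forms a singleton cell and has at most $1000h$ external neighbours. By~\ref{D2}, the set $L_i$ of light vertices in $D_i$ has size at least $0.99\Delta-0.05\Delta\ge0.9\Delta$. Colour $S$ by Lemma~\ref{lem:sparse}. Extend this colouring to as many cells as possible, subject to each coloured cell being monochromatic and different cells of the same $D_i$ having different colours.

Suppose that a cell of $D_1$, say, is uncoloured. Then some colour $\alpha$ is absent from $D_1$. Uncolour all cells of colour $\alpha$, and let $J$ consist of $1$ and the indices of the sets $D_i$ affected. We have lost $\abs J-1$ coloured cells. We obtain a contradiction by gaining one in $D_i$ for every $i\in J$.

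First we move the gaps to light vertices. An uncoloured cell of $D_i$ can \emph{take} any colour absent from its external neighbours: it receives that colour, and the cell of $D_i$ that had it, if any, becomes uncoloured. Treat the indices $i\in J$ one after another, starting from any uncoloured cell of $D_i$. This cell has at most $c-2$ external neighbours, so it can take a colour other than $\alpha$; let it do so if it has more than $2\Delta/3$. Unless we have gained a cell, there is now an uncoloured cell with at most $2\Delta/3$ external neighbours. At most $0.1\Delta$ cells of $D_i$ are not light, and $1+2\Delta/3+0.1\Delta<c$. So let this cell take a colour other than $\alpha$ that appears on no non-light cell of $D_i$. Either we have gained a cell, in which case we remove $i$ from $J$, or we have left a light vertex $b_i\in L_i$ uncoloured. At the end of this process $\alpha$ is still absent from all cells.

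Now we fill the remaining gaps simultaneously. For $i\in J$, let $T_i$ be the set of vertices of $L_i$ that have no neighbour in $S$ coloured $\alpha$ and do not share a colour with an external neighbour of $b_i$. The colours on $L_i$ are distinct, so $\abs{T_i}\ge\varepsilon\Delta-1000h\ge4000h$. For $i\ne j$, say that $t\in T_i$ and $t'\in T_j$ \emph{conflict} if they are adjacent, or if they have the same colour and $b_i$ is adjacent to $b_j$. Each vertex has at most $1000h$ conflicts of each kind, so Theorem~\ref{thm:haxell} gives vertices $t_i\in T_i$, for $i\in J$, with no conflicts.

Pass the colour of $t_i$, if it has one, to $b_i$, and give $t_i$ the colour $\alpha$. The vertices $t_i$ are independent and have no neighbours in $S$ coloured $\alpha$. The new colour of $b_i$ differs from the old colours of its external neighbours by the definition of $T_i$, and from the new colour of any adjacent $b_j$ because there are no conflicts. So the colouring is still proper, and we have gained a cell in each remaining $D_i$, as required.
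\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\chi(G)=c+1$ and take the decomposition of Lemma~\ref{lem:decomp}. Let $D_1,\ldots,D_r$ be those $D_i$ for which $\chi(G[D_i])=c+1$. They are disjoint, so $\vs_\chi(G)\ge r$.

For $i\le r$, a $(c+1)$-colouring of $G[D_i]$ uses every colour, so at least $2(c+1)-\abs{D_i}\ge0.9\Delta$ of its colour classes are single vertices. Deleting any one of these vertices makes $G[D_i]$ $c$-colourable. Each has at most $0.21\Delta$ external neighbours, so Theorem~\ref{thm:haxell} gives an independent set $I$ consisting of one such vertex for each $i\le r$. The graph $G-I$ inherits a dense decomposition, and is $c$-colourable by Proposition~\ref{prop:local}. Thus $\ivs_\chi(G)\le r\le\vs_\chi(G)\le\ivs_\chi(G)$.
\end{proof}

\section{The lower bound construction}\label{sec:lower}

The following graphs are those of Cambie, Haslegrave and Kang~\cite{CHK}, with the parameters arranged to match~\eqref{eq:range}. In this section $\Delta$ need not be large.

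\begin{proposition}\label{prop:lower}
If $2\le d\le\Delta-2$ and $\Delta+3\le(d+2)^2$, then $f(\Delta)\ge\Delta+2-d$.
\end{proposition}

\begin{proof}
Put $c=\Delta-d$, so that $3\le c+1\le(d+1)(d+2)$. Split a clique $K$ of order $c+1$ into sets $V_1,\ldots,V_{d+2}$ of size at most $d+1$, of which at least $V_1$ and $V_2$ are non-empty. A \emph{gadget} is a clique of order $c-1$ completely joined to independent vertices $u_1,\ldots,u_{d+2}$. Form $G$ from $K$ and two disjoint gadgets by joining both copies of $u_j$ to all of $V_j$, for each $j$.

\textbf{Maximum degree.} Vertices of the gadget cliques have degree $c+d=\Delta$. Each $u_j$ has degree at most $c+d$, and vertices of $K$ have degree $c+2\le\Delta$.

\textbf{Chromatic number.} Colour $K$ with $c+1$ colours. In each gadget give $u_1$ a colour from $V_2$, and give all other $u_j$ a single colour from $V_1$. This leaves $c-1$ colours for the gadget clique, so $\chi(G)=c+1$.

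\textbf{Stability numbers.} After deleting two vertices of $K$, we can use one colour on all the $u_j$ and $c-1$ others on the three cliques. So $\vs_\chi(G)\le2$. On the other hand, a $c$-colouring of an intact gadget gives all its $u_j$ the same colour, which is then unavailable on $K$. An independent set whose deletion lowers $\chi(G)$ contains exactly one vertex of $K$, and so must also meet both gadgets. Hence $\ivs_\chi(G)\ge3$, and $f(\Delta)\ge c+2$.
\end{proof}

\section{Putting the bounds together}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:summary}]
In the first part, the bound $f(\Delta)\le\Delta$ is~\cite[Theorem~1]{ABKM22}. The reverse bound for $4\le\Delta\le10$ is Proposition~\ref{prop:lower} with $d=2$. For $\Delta=3$, the six-vertex tree with two vertices of degree $3$ has $\chi=2$, $\vs_\chi=2$ and $\ivs_\chi=3$.

For the second part, write $k=k_\Delta$. Since $\Delta<(k+2)(k+3)$, we have $\Delta+3\le(k+3)^2$, so Proposition~\ref{prop:lower} applies with $d=k+1$. If $\Delta=(k+1)(k+2)$ with $k\ge2$, then it also applies with $d=k$.

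The third part follows from Theorem~\ref{thm:main}, because $\floor{\sqrt\Delta}\ge k_\Delta+1$.
\end{proof}

\begin{remark}
Taking $d=\floor{\sqrt{\Delta+2}}-1$ in Proposition~\ref{prop:lower}, we obtain
\[\Delta+3-\floor{\sqrt{\Delta+2}}\le f(\Delta)\le\Delta+3-\floor{\sqrt\Delta}\]
for all sufficiently large $\Delta$. The two bounds coincide unless $\Delta+1$ or $\Delta+2$ is a square.
\end{remark}

\end{document}
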